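\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
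\newcommand{\wZ}{\widetilde{Z}}

\title{Symplectic isotopy of singular sextic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a symplectic sextic curve in the complex projective plane is equisingularly isotopic to a complex curve as soon as it has one node or one point of multiplicity at least three. The curve may be reducible, and there is no condition on its genus or on its other singularities. For all symplectic sextics with simple singularities, we prove that the homological type is that of a complex sextic. Hence the Urabe--Yang list of singularities is also the symplectic one. In the presence of a node or a triple point, the symplectic isotopy classes of such sextics are in bijection with the components of the algebraic moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
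\label{sec: intro}

Since the work of Severi and Zariski, two questions have guided the study of singular plane curves: which singularities occur in a given degree, and how many families carry them. For sextic curves with simple singularities, both are answered by the periods of K3 surfaces. Urabe \cite{Ura88} and Yang \cite{Yan96} listed the root lattices $R$ that occur as sets of singularities. Degtyarev \cite{Deg08} showed that the equisingular families are classified by lattice data, the oriented homological types. Yu, Zheng and Zhong \cite{YZZ25} call such a family a \emph{singular type} $T$. They identify its moduli space $\calM_T$ with an arrangement complement in an arithmetic quotient, and its GIT compactification with a Looijenga compactification.

In this paper, we ask how much of this classification depends on the complex structure. The \emph{symplectic isotopy problem} asks whether a symplectic curve in $\PP^2$ can be moved to a complex curve through symplectic curves with the same singularities. For smooth curves this was proved by Gromov \cite{Gro85} in degree at most $2$, by Sikorav \cite{Sik03} in degree $3$, by Shevchishin \cite{She00} up to degree $6$, and by Siebert--Tian \cite{ST05} up to degree $17$. The recent preprint \cite{Nod26} treats nodal curves of every degree. For higher singularities the answer can be negative. There are counterexamples with nodes and cusps in large degree, due to Moishezon (see \cite{ADK03}), and there is a rational counterexample of degree $8$, due to Orevkov \cite[\S 8]{GS22}. Positive results beyond nodes concern special classes of curves, mostly with rational components. In particular, Golla--Starkston \cite{GS22} and Golla--K\"utle \cite{GK23} settled the case of rational cuspidal curves of degree at most $7$.

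We now state our main results. Symplectic curves are always reduced, with singularities modeled on those of complex curves, and isotopies are always equisingular. See \S\ref{subsec: definitions} for the definitions.

\begin{thm}
\label{thm: main}
Let $Z\subset\PP^2$ be a symplectic sextic curve, possibly reducible and with arbitrary singularities. If $Z$ has a node or a point of multiplicity at least three, then $Z$ is symplectically isotopic to a complex sextic curve.
\end{thm}

Suppose that all singularities of $Z$ are simple, and let $X$ be the minimal resolution of the double plane branched along $Z$. The \emph{homological type} of $Z$ consists of the lattice $H^2(X,\ZZ)$, the pullback of the class of a line, and the set of classes of exceptional curves.

\begin{thm}
\label{thm: types}
\begin{enumerate}[(i)]
\item Every symplectic sextic curve with simple singularities has the homological type of a complex sextic curve. In particular, a root lattice is the set of singularities of a symplectic sextic if and only if it is the set of singularities of a complex sextic.
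\item Let $R$ be a root lattice with a summand of type $A_1$, $D_n$ or $E_n$. Then the singular types $T$ with root lattice $R$ are in natural bijection with the isotopy classes of symplectic sextics with set of singularities $R$.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not prove the isotopy statement when all singular points are of type $A_n$ with $n\ge2$. By Theorem \ref{thm: types}(i) the total Milnor number is at most $19$, so this leaves at most $489$ sets of singularities. Zariski's six cusps are among them. For comparison, $3263$ root lattices of rank $16$ to $19$ occur on sextics \cite{Yan96}, and at most $314$ of these are excluded from Theorem \ref{thm: main}.
\end{rmk}

Let us describe the proof of Theorem \ref{thm: main}. The usual approach is to follow the curve along a path of almost complex structures, which requires control of all its degenerations. We deform a period map instead. Blow up a singular point $p$ of $Z$, and consider the pencil of pseudoholomorphic lines through $p$. If $p$ is a node, each line meets the strict transform of $Z$ in four points. If $p$ is a triple point, the same is true after adding the exceptional curve. Four points on a line determine an elliptic curve. We thus obtain a multivalued smooth map $\tau$ from the base of the pencil to the upper half-plane, with monodromy in $\PSL(2,\ZZ)$. The argument follows Diagram \eqref{diagram}.
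\begin{equation}
\label{diagram}
\begin{tikzcd}[column sep=large]
Z \arrow[r,mapsto,"\text{blow up}"] \arrow[d,dashed,"\S\ref{sec: isotopy}"'] & (Y,D) \arrow[r,mapsto,"\text{periods}"] \arrow[d,dashed,"\S\ref{sec: ruled}"'] & \tau \arrow[d,dashed,"\S\ref{sec: monodromy}"] \\
Z_{\mathrm{alg}} & (Y,D)_{\mathrm{alg}} \arrow[l,mapsto,"\text{contract}"] & \tau_{\mathrm{hol}} \arrow[l,mapsto]
\end{tikzcd}
\end{equation}

The central step is Theorem \ref{thm: realization}. It produces a complex structure on the base and a holomorphic map with the same monodromy as $\tau$. The construction allows any number of parabolic points, but only a few points with local monodromy of finite order. Degree six enters here: the special fibers have total weight $24$, the Euler number of a K3 surface, and for a good choice of $p$ this gives the required bound. Since the upper half-plane is contractible, the two period maps are homotopic, and the homotopy lifts to an equisingular deformation. When $p$ is a node, the exceptional curve is lost during this deformation. We recover it as the unique pseudoholomorphic sphere in its class.

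Several ingredients are adapted from earlier work. Almost complex structures compatible with a pencil are used in \cite{ST05}, and birational transformations of symplectic curves in \cite{GS22}. The construction of trigonal curves from their $j$-invariant goes back to Kodaira \cite{Kod63}, and was developed by Orevkov \cite{Ore03} and Degtyarev \cite{Deg12}. Theorem \ref{thm: realization} is an orbifold analogue of the theorem of Edmonds \cite{Edm79} on deforming maps to branched coverings. When all local monodromies are conjugate to $\tau\mapsto\tau+1$, it follows from the theorem of Moishezon and Livn\'e \cite{Moi77}. See \cite{DS13} for a related result over the real numbers.

In \S\ref{sec: curves} we collect the facts about deformations that we need. Theorem \ref{thm: types} is proved in \S\ref{sec: types}. In \S\ref{sec: examples} we give examples, and we prove an isotopy theorem for curves of any degree $d\ge 5$ with an ordinary point of multiplicity $d-3$.

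\section{Symplectic Curves and Their Deformations}
\label{sec: curves}

\subsection{Tame Pairs}
\label{subsec: definitions}
We refer to \cite{MS12} for the basic theory of pseudoholomorphic curves. An almost complex structure $J$ on a closed $4$-manifold is called \emph{tame} if some symplectic form $\omega$ satisfies $\omega(v,Jv)>0$ for all $v\neq0$. This condition is $C^0$-open in $J$ and convex in $\omega$.

\begin{defn}
\label{defn: tame pair}
A \emph{tame pair} $(J,D)$ consists of a tame almost complex structure $J$ and a reduced closed $J$-holomorphic curve $D$, such that $J$ is integrable near $\Sing(D)$.

A piecewise smooth family of tame pairs $(J_t,D_t)$, $t\in[0,1]$, is \emph{equisingular} if the following hold. The singular points move along disjoint paths. Near each of them, $D_t$ is given in a family of $J_t$-holomorphic charts by a family of holomorphic equations of constant topological type. Away from them, $D_t$ moves by a smooth isotopy.

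A \emph{symplectic curve} in $\PP^2$ is the curve of a tame pair $(J,Z)$ with $J$ tamed by the Fubini--Study form $\FS$. A \emph{symplectic isotopy} is an equisingular family of such pairs.
\end{defn}

We regard the germ of $J$ at $\Sing(Z)$ as part of the symplectic curve, and we give complex curves the standard germ. The remaining choice of $J$ is contractible. The singular symplectic curves of \cite{GS22} are symplectic curves in our sense.

The next lemma allows us to forget the symplectic form.

\begin{lem}
\label{lem: moser}
Let $(J_t,Z_t)$ be an equisingular family of tame pairs on the smooth manifold $\PP^2$. Suppose that $J_0$ is tamed by $\FS$, and that there is a biholomorphism $g\colon(\PP^2,J_1)\to\PP^2$. Then $Z_0$ is symplectically isotopic to the complex curve $g(Z_1)$.
\end{lem}
\begin{proof}
By openness and convexity, there is a smooth path of symplectic forms $\omega_t$ taming $J_t$, with $\omega_0=\FS$ and $\omega_1=g^*\FS$. After rescaling, their cohomology class is constant. Moser's theorem gives an isotopy $\phi_t$ with $\phi_t^*\omega_t=\FS$, and $\phi_t^{-1}(Z_t)$ is a symplectic isotopy. The symplectomorphism $g\circ\phi_1$ maps its last member to $g(Z_1)$. The lemma follows, because the symplectomorphism group of $\PP^2$ is connected \cite{Gro85}.
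\end{proof}

\subsection{Local Integrability}
The following modifications are standard, compare \cite{Sik03}. They are $C^0$-small, so they preserve any given taming form.

\begin{lem}
\label{lem: integrable}
\begin{enumerate}[(i)]
\item Let $x$ be an isolated intersection point of two smooth $J$-holomorphic curves $C$ and $C'$. One can make $J$ integrable near $x$ by a $C^0$-small change of $J$ and a $C^1$-small change of $C'$, both supported near $x$. The curves remain holomorphic, and near $x$ they meet only at $x$, with the same multiplicity. If the intersection is transverse, then $C'$ need not be changed.
\item Let $D$ be a reduced $J$-holomorphic curve with $J$ integrable near $\Sing(D)$, and let $C$ be a smooth component of $D$. After a $C^0$-small change of $J$, a neighborhood of $C$ is biholomorphic to a neighborhood of the zero section in a holomorphic line bundle. The change is supported in a thin neighborhood of $C$, and it is trivial along $D$ and near $\Sing(D)$.
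\end{enumerate}
Part (ii) and the transverse case of (i) can be carried out smoothly in families.
\end{lem}
\begin{proof}
(i) Choose coordinates $(z,w)$ centered at $x$ in which $J(x)$ is standard and $C=\{w=0\}$. In the transverse case we may assume $C'=\{z=0\}$. Otherwise we may assume that $C'$ is a smooth graph $w=z^k+O(|z|^{k+1})$, see \cite[Appendix E]{MS12}, and we cut off the remainder for $|z|\le\epsilon$. On a ball of radius $O(\epsilon)$, the structure $J$ is $O(\epsilon)$-close to the standard one, and the tangent planes of both curves are $O(\epsilon)$-close to complex lines. Use the standard structure on a smaller ball. The curves are disjoint on the remaining shell, so there we can interpolate while keeping both of them holomorphic.

(ii) The normal bundle $N$ of $C$ is holomorphic near $C\cap\Sing(D)$. Extend this to a holomorphic structure on $N$. By a partition of unity, there is a tubular neighborhood map $\nu$ whose differential is complex linear along the zero section, and which is holomorphic near $C\cap\Sing(D)$. The image under $\nu$ of the complex structure of $N$ agrees with $J$ along $C$ and near $C\cap\Sing(D)$. Interpolate between the two structures in a thin neighborhood of $C$.

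The charts, holomorphic structures and tubular neighborhoods used here can be chosen smoothly in a parameter, with prescribed values at the two ends.
\end{proof}

\subsection{Contraction of an Exceptional Sphere}

\begin{lem}
\label{lem: contraction}
Let $(J_t,D_t\cup E_t)$ be an equisingular family of tame pairs, where $E_t$ is an embedded sphere of self-intersection $-1$ which is not a component of $D_t$. Suppose that $J_t$ is integrable near $E_t$ for $t=0,1$. Then the two pairs obtained by contracting $E_0$ and $E_1$ are joined by an equisingular family of tame pairs.
\end{lem}
\begin{proof}
A holomorphic $(-1)$-curve has a holomorphic tubular neighborhood. So by Lemma \ref{lem: integrable}(ii) we may assume, without changing $J_0$ and $J_1$, that a neighborhood of $E_t$ is the blowup of a ball in $\CC^2$, smoothly in $t$. Contract $E_t$. The images of $D_t$ are equisingular at the new point, because their total transforms are equisingular.

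It remains to show that each contracted structure is tame. We omit the index $t$. Let $\omega$ tame $J$. Near $E$, let $b$ be the contraction, let $q$ be the projection to $E$, and put $r=|b|$. The form $\omega'=q^*(\omega|_E)+b^*\omega_{\CC^2}$ is K\"ahler and has the same restriction to $E$ as $\omega$. Thus $\omega-\omega'=d\lambda$ with $\lambda=O(r)$. Choose a function $0\le\chi(r)\le1$ which is $0$ near $r=0$, is $1$ outside a small neighborhood, and satisfies $|r\chi'(r)|<\epsilon$. For small $\epsilon$, the closed form
\[
\omega'+d(\chi\lambda)=(1-\chi)\omega'+\chi\omega+d\chi\wedge\lambda
\]
tames $J$. It equals $\omega'$ near $E$. On the punctured ball, $\omega'$ has a strictly plurisubharmonic potential which tends to $-\infty$ at the origin. Replace this potential by its regularized maximum with $r^2-c$, for large $c$. This gives a taming form on the contracted manifold.
\end{proof}

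\section{Ruled Pairs and Their Period Maps}
\label{sec: ruled}

\subsection{Ruled Pairs}

\begin{defn}
A \emph{ruled pair} $(Y,D)$ of degree $k$ consists of the following.
\begin{enumerate}[(i)]
\item A smooth $\PP^1$-bundle $\pi\colon Y\to S$ with structure group $\PGL(2,\CC)$ over an oriented $2$-sphere.
\item A finite set $\Sigma\subset S$ of \emph{special points}, a complex structure on a neighborhood $U$ of $\Sigma$, and a holomorphic structure on the bundle over $U$.
\item A closed subset $D\subset Y$, which is the union of a set $B$ and some fibers over $\Sigma$. Over $U$, the set $B$ is a reduced holomorphic curve containing no fiber. Over $S^\circ\coloneqq S-\Sigma$, it is a smooth unramified $k$-section.
\end{enumerate}
The pair is \emph{algebraic} if the holomorphic structures extend over $S$ with $B$ holomorphic. A \emph{deformation} is a piecewise smooth family of such data in which $D$ is equisingular. We allow $U$ to be shrunk, and we allow special points to merge or split inside $U$.
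\end{defn}

An almost complex structure on $Y$ is \emph{adapted} if it induces the given complex structures on the fibers and the given orientation on $TY/\ker d\pi$, makes $D$ holomorphic, and is the given integrable structure over a neighborhood of $\Sigma$.

\begin{lem}
\label{lem: adapted}
Adapted structures are tame. Given a deformation $(Y_t,D_t)$ and adapted structures for $t=0,1$, there is an equisingular family of tame pairs $(J_t,D_t)$ joining them.
\end{lem}
\begin{proof}
The first assertion is Thurston's argument. Let $\eta$ be a closed $2$-form which is positive on the fibers, and let $\sigma$ be an area form on $S$. We have $\pi^*\sigma(v,Jv)>0$ unless $v$ is vertical. By compactness, $\eta+c\,\pi^*\sigma$ tames $J$ for large $c$.

At a point of $Y$, an adapted structure is given by a positive complex structure on $TY/\ker d\pi$ and an off-diagonal term in an affine space. Along $B$, over $S^\circ$, this term is determined by the tangent plane of $B$. All these spaces of choices are contractible, which proves the second assertion.
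\end{proof}

\subsection{Projection from a Singular Point}
Let $Z$ be a symplectic curve of degree $d$, and let $p$ be a singular point of multiplicity $m$. Let $Y$ be the blowup of $\PP^2$ at $p$, with exceptional curve $E$, and let $\wZ$ be the strict transform of $Z$.

\begin{prop}
\label{prop: projection}
One can choose the structure $J$ tamed by $\FS$ and a fibration $\pi\colon Y\to S$ with section $E$, such that $(Y,\wZ)$ and $(Y,\wZ\cup E)$ are ruled pairs of degrees $d-m$ and $d-m+1$, and the lift of $J$ is adapted.
\end{prop}
\begin{proof}
Start with any $J$ as in Definition \ref{defn: tame pair}. By \cite{Gro85}, the strict transforms of the $J$-holomorphic lines through $p$ are the fibers of a smooth fibration of $Y$. By positivity of intersections, the normalization of each component of $\wZ$ other than a fiber is a branched covering of the base. Its local degrees are the local intersection numbers with the fibers. So only finitely many fibers $F_1,\dots,F_r$ are contained in $\wZ$, are tangent to it, or pass through a singular point of $\wZ\cup E$.

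Apply Lemma \ref{lem: integrable}(i) at those isolated points of $F_i\cap\wZ$ near which $J$ is not yet integrable. These are smooth points of $\wZ$, and we move $F_i$ but not $\wZ$. Then apply Lemma \ref{lem: integrable}(ii) to each $F_i$, as a component of $\wZ\cup E\cup\bigcup F_i$. All changes are supported away from $E$ and $\Sing(\wZ)$. Hence the new structure descends to $\PP^2$ and is tamed by $\FS$.

Let $\pi$ be the fibration defined by the new structure. Each $F_i$ has a neighborhood biholomorphic to the product of $\PP^1$ and a disc, and the slices of this product are fibers of $\pi$. The local intersection numbers of the $F_i$ with the branches of $\wZ$ have not changed. By the Riemann--Hurwitz formula, they still account for all the ramification. Thus we may take $\Sigma=\{\pi(F_1),\dots,\pi(F_r)\}$.
\end{proof}

\begin{lem}
\label{lem: degree three}
Every ruled pair of degree three is algebraic.
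\end{lem}
\begin{proof}
Extend the complex structure from a neighborhood of $\Sigma$ to $S$. Over $S^\circ$, trivialize $Y$ locally by sending the three sheets of $B$ to $0,1,\infty$. The transition functions are locally constant, so they define a holomorphic structure. It agrees with the given one near $\Sigma$, since the sheets are holomorphic there.
\end{proof}

\subsection{Period Map and Special Fibers}
\label{subsec: period}
From now on, ruled pairs have degree four. The Teichm\"uller space of the sphere with four marked points is the upper half-plane $\HH$. The mapping class group is $\Mod\cong(\ZZ/2)^2\rtimes\Gamma$, and it acts on $\HH$ through $\Gamma\coloneqq\PSL(2,\ZZ)$, see \cite[Proposition 2.7]{FM12}. A ruled pair therefore defines a homomorphism $\widetilde\rho\colon\pi_1(S^\circ)\to\Mod$, its image $\rho\colon\pi_1(S^\circ)\to\Gamma$, and a smooth $\rho$-equivariant \emph{period map}
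\[
\tau\colon\widetilde{S^\circ}\to\HH
\]
on the universal cover. The value of $\tau$ is the period of the double cover of the fiber branched along $B$. Over $S^\circ$, the pair $(Y,B)$ is recovered by pulling back the universal family along $\tau$ and dividing by $\widetilde\rho$.

Near $s\in\Sigma$, the curve $B$ is defined by a binary quartic with holomorphic coefficients, and $j\circ\tau$ is meromorphic. Let $F$ be the fiber over $s$. The discriminant of the quartic vanishes at $s$ to order
\begin{equation}
\label{eqn: delta}
\delta(s)=\sum_{x\in B\cap F}\bigl(\mu_x(B)+(B\cdot F)_x-1\bigr),
\end{equation}
where $\mu_x$ is the Milnor number. We recall the local monodromies from Kodaira's classification \cite{Kod63}.

If $j\circ\tau$ has a pole of order $n$ at $s$, the local monodromy is conjugate to $\tau\mapsto\tau+n$, and we call $s$ \emph{parabolic}. Otherwise $\tau$ has a limit at $s$, and the local monodromy is the rotation about this limit by an angle $2\pi\alpha(s)$, where
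\begin{equation}
\label{eqn: alpha}
\alpha(s)\in\Bigl\{0,\frac13,\frac12,\frac23\Bigr\},\qquad \alpha(s)\equiv\frac{\delta(s)}{6}\pmod 1.
\end{equation}
We call $\alpha(s)$ the \emph{rotation number}, and we call $s$ \emph{elliptic} if $\alpha(s)\ne0$.

We say that a ruled pair is \emph{generic} if $(B\cdot F)_x\le\max(2,\mult_xB)$ for every fiber $F\not\subset D$ and every $x\in B\cap F$.

\begin{lem}
\label{lem: generic}
\begin{enumerate}[(i)]
\item Every ruled pair can be deformed to a generic one.
\item The fiber $F$ over an elliptic point contains a point $x$ with $(B\cdot F)_x\ge3$. If the pair is generic and $F\not\subset D$, then $\mult_xB\ge3$ and $x$ is not of type $D_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose that the inequality fails at $x$. Take holomorphic coordinates $(z,w)$ centered at $x$ with $\pi=z$. Apply the shear $(z,w)\mapsto(z+t\epsilon w,w)$ to the sheets of $B$ through $x$, and cut off this motion over an annulus in the base where $B$ is unramified. For small $\epsilon$ this is a deformation. For general $\epsilon$, the fiber through $x$ becomes transverse to the tangent cone, and the new vertical tangents are simple.

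(ii) If all local intersection numbers are at most two, then either $B$ is unramified, or the cross-ratio of the four points degenerates and $s$ is parabolic. Suppose that $x$ is of type $D_n$ and $(B\cdot F)_x=3$. If $n=4$, then $\delta(s)=6$ and $\alpha(s)=0$. If $n\ge5$, then two of the three sheets through $x$ approach each other faster than they approach the third, and $s$ is parabolic.
\end{proof}

\subsection{Deformation of the Period Map}

\begin{prop}
\label{prop: straightening}
Let $(Y,D)$ be a ruled pair with monodromy $\rho$. Suppose that for some complex structure on $S$ there is a holomorphic $\rho$-equivariant map $\tau_1\colon\widetilde{S^\circ}\to\HH$. Then $(Y,D)$ can be deformed to an algebraic ruled pair.
\end{prop}
\begin{proof}
We may pull back the new complex structure and $\tau_1$ by any isotopy of $S$ fixing $\Sigma$. So we may assume that the two complex structures agree near $\Sigma$. At a parabolic point with monodromy $\tau\mapsto\tau+n$, each of $e^{2\pi i\tau}$ and $e^{2\pi i\tau_1}$ is the $n$-th power of a local coordinate. We choose the isotopy to match these coordinates. Then $\tau_1-\tau$ is an integer, which we remove by rotating the coordinate. Thus $\tau_1=\tau$ near all parabolic points.

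Let $s\in\Sigma$ be a point which is not parabolic. Identify $\HH$ with the unit disc so that the local monodromy is a rotation about the origin, and put $\tau_t=(1-t)\tau+t\tau_1$ near $s$. These maps are holomorphic and equivariant. Equivariant maps are the sections of a bundle with contractible fiber $\HH$. So the local homotopies extend to a smooth equivariant homotopy $\tau_t$ from $\tau$ to $\tau_1$, which is constant near the parabolic points. Together with $\widetilde\rho$, it defines a family $(Y_t,B_t)$ over $S^\circ$. Near the parabolic points we extend it by the given pair.

It remains to extend the family over each point $s$ as above. The local monodromy in $\Mod$ has finite order $N$. After the base change $z=\zeta^N$, the map $\tau_t$ is holomorphic at $\zeta=0$, and the family extends to a $\PP^1$-bundle with four disjoint sections and an action of $\ZZ/N$. The local types of the action do not depend on $t$. Taking quotients and resolving, we obtain a smooth family of surfaces $W_t$ over the $z$-disc. After further blowups, the central fiber and the closure of $B_t$ form a family of normal crossing divisors $G_t$.

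The isomorphism between $W_0$ and $Y$ over the punctured disc is bimeromorphic, since after base change it matches four meromorphic sections. So $Y$ is obtained from $W_0$ by blowing up points of the central fiber and then contracting $(-1)$-curves in the central fiber. Each center is either a crossing of the current total transform of $G_0$, or a point on exactly one of its components. Continue each center smoothly in $t$ as a point of the same kind, and then contract the corresponding components. This extends $Y_t$ as a holomorphic $\PP^1$-bundle over the disc, and for $t=0$ it gives back $Y$. The curves $B_t\cup\pi^{-1}(s)$ have a simultaneous embedded resolution, so they are equisingular.

Let $D_t$ be the union of $B_t$ and the fibers over those points whose fibers lie in $D$. Then $(Y_t,D_t)$ is a deformation, and it is holomorphic over all of $S$ for $t=1$.
\end{proof}

\section{Holomorphic Realization of Monodromy}
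\label{sec: monodromy}

In this section $S$ is an oriented sphere, $\Sigma\subset S$ is a finite set, and $\rho\colon\pi_1(S-\Sigma)\to\Gamma$ is a homomorphism. We assume that every local monodromy either has finite order or is conjugate to $\tau\mapsto\tau+n$ with $n>0$. Parabolic points, elliptic points and rotation numbers are defined by the local monodromy, as in \S\ref{subsec: period}. A \emph{realization} of $\rho$ is a complex structure on $S$, compatible with the orientation, together with a holomorphic $\rho$-equivariant map to $\HH$.

\begin{thm}
\label{thm: realization}
The homomorphism $\rho$ has a realization in each of the following cases.
\begin{enumerate}[(i)]
\item There is no parabolic point, and there are at most three elliptic points.
\item There is a parabolic point, there are at most two elliptic points, and at most one of them has rotation number $\frac23$.
\end{enumerate}
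\end{thm}

\subsection{The Modular Tree}
We remove from $\Sigma$ the points with trivial monodromy. Let $\calT\subset\HH$ be the union of the $\Gamma$-translates of the geodesic segment from $i$ to $e^{\pi i/3}$. It is a tree, and $\Gamma$ acts simply transitively on its edges. The stabilizer of a vertex is cyclic of order $2$ or $3$. We call the components of $\HH-\calT$ \emph{faces}. They correspond to the cusps, and each of them is bounded by a line in $\calT$.

Let $S'$ be obtained from $S$ by removing the elliptic points and a small open disc around each parabolic point. Since $\calT$ is contractible, there is a $\rho$-equivariant map $f\colon\widetilde{S'}\to\calT$ with the following properties.
\begin{enumerate}[(a)]
\item Each boundary line of $\widetilde{S'}$ is mapped homeomorphically onto the boundary of the face preserved by its monodromy.
\item Near each elliptic point, $f$ is constant, with value the vertex fixed by the local monodromy.
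\item The map $f$ and its restriction to the boundary are transverse to the midpoints of the edges.
\end{enumerate}
Since $n>0$, the map in (a) takes the boundary orientation of the removed disc to the boundary orientation of the face.

The preimage of the midpoints descends to a compact $1$-manifold $A\subset S'$, which is a union of arcs and circles. The monodromy along each circle fixes an edge, so it is trivial. A \emph{region} is a component of $S'-A$ with its elliptic points filled in. Each lift of a region is mapped into the star of a single vertex. In particular, the monodromy of a region fixes a vertex.

\subsection{Construction of the Realization}

\begin{lem}
\label{lem: no circles}
Suppose that there is a parabolic point, that $A$ contains no circle, and that each region contains at most one elliptic point. Then $\rho$ has a realization.
\end{lem}
\begin{proof}
Thicken $\calT$ in a $\Gamma$-invariant way. This divides $\HH$ into round discs $O_v$ about the vertices, rectangles along the edges, and slightly smaller faces. Similarly, divide $S$ into the discs about the parabolic points, thin rectangles along the arcs of $A$, and slightly smaller regions. We construct an equivariant orientation-preserving map $\tau$ which is locally a branched covering, one kind of piece at a time.

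Map the universal cover of each punctured disc homeomorphically onto the corresponding face, following $f$ on the boundary. Next consider a lift of an arc of $A$. It is cooriented by the edge to which it maps. The oriented boundary of $\widetilde{S'}$ crosses the arc in opposite directions at its two ends. Hence the two faces attached to these ends lie on opposite sides of the edge. We can therefore map the rectangle along the arc homeomorphically onto the rectangle between these faces.

We now have an orientation-preserving local homeomorphism outside the regions. Let $Q$ be a region, let $v$ be the vertex of one of its lifts, and let $e\in\{2,3\}$ be the order of $\Stab(v)$. The boundary circles of $Q$ cover the boundary of the disc $O_v/\Stab(v)$ with positive degrees $k_1,\dots,k_r$, where $r\ge1$. The monodromy along the $i$-th circle is the rotation by $2\pi k_i/e$. Put $k=\sum k_i$. Since $Q$ is planar, $k/e$ is congruent modulo $1$ to the rotation number of its elliptic point, or to $0$ if there is none.

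Choose distinct $x_1,\dots,x_r\in\CC$ and a small $\epsilon>0$, and put
\[
h(x)=\epsilon\prod_{i=1}^r(x-x_i)^{-k_i}.
\]
Identify $Q$ with $\{x\in\PP^1 : |h(x)|\le1\}$, so that the $i$-th boundary circle surrounds $x_i$ and the elliptic point, if there is one, is $\infty$. Then $h$ is a branched covering of the unit disc with boundary degrees $k_i$, and its only zero is a zero of order $k$ at $\infty$. So $h^{1/e}$ is a multivalued map to $O_v$. It has the required monodromy along the boundary circles, hence on all of $Q$. On each boundary circle, $h^{1/e}$ and the map already constructed are positively oriented immersions into $\partial O_v$ with the same degree $k_i$. They are isotopic through such equivariant immersions, so they can be matched on a collar.

This defines $\tau$. Pull back the complex structure of $\HH$. By construction, each point of $\Sigma$ has a neighborhood which is conformally a punctured disc. Thus the complex structure extends to $S$.
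\end{proof}

\begin{lem}
\label{lem: image}
Let $\tau$ be a realization, and suppose that there is a parabolic point. Then the image of $\tau$ is open and dense in $\HH$. If there are no elliptic points, then $\tau$ is surjective.
\end{lem}
\begin{proof}
Let $\Gamma'$ be the image of $\rho$. The map $\tau$ induces a nonconstant holomorphic map from the complement of the parabolic points to $\Gamma'\backslash\HH$. It is proper, because its composition with $j$ is proper. Hence it is surjective.
\end{proof}

\begin{lem}
\label{lem: circles}
Lemma \ref{lem: no circles} remains true when $A$ contains circles.
\end{lem}
\begin{proof}
Cut $S$ along the circles of $A$ and cap off the pieces by discs. Since the circles have trivial monodromy, $\rho$ induces a homomorphism on each resulting sphere. Push $f$ off the midpoints near the cuts, and extend it by a constant over each cap. Then Lemma \ref{lem: no circles} applies to every sphere which contains a parabolic point. Any other sphere is a single region. It has at most one elliptic point, so its monodromy is trivial.

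We reassemble $S$ by connected sums, starting from a sphere with a parabolic point and adding one adjacent sphere at a time. Adding a sphere with trivial monodromy changes nothing. Otherwise we have two spheres with parabolic points and with realizations $\tau'$ and $\tau''$. A lift of the separating circle determines a lift of the cap to each of the two universal covers.

By Lemma \ref{lem: image}, there are points $x'$ and $x''$ in these covers at which $\tau'$ and $\tau''$ are unramified and take the same value. An isotopy of a punctured sphere can move a small disc along any path. So after pulling back the realizations by isotopies, we may assume that the lifted caps are small discs about $x'$ and $x''$. Slit both discs along the preimages of one short segment in $\HH$, and glue the slits crosswise. This forms the required connected sum. The maps $\tau'$ and $\tau''$ glue to a realization, which has two new simple branch points at the ends of the slit.
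\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: realization}]
In case (i), the image of $\rho$ is generated by two elements $a$ and $b$ such that $a$, $b$ and $ab$ have finite order. By \cite[I.6.5]{Ser80}, it fixes a vertex of $\calT$. We take a constant map.

In case (ii), Lemma \ref{lem: circles} applies unless two elliptic points lie in one region. In that case, join them by an arc in the region. Along this arc their monodromies are rotations about the same vertex $v$. By hypothesis, the pair of rotation numbers $(\alpha,\alpha')$ is $(\frac12,\frac12)$, $(\frac13,\frac13)$ or $(\frac13,\frac23)$, up to order. In particular $\alpha+\alpha'\le1$.

Collapse the arc to a point $s$. The new homomorphism has at most one elliptic point, so it has a realization $\tau$ by Lemma \ref{lem: circles}. If $\alpha+\alpha'<1$, then $\tau$ tends to $v$ at $s$. If $\alpha+\alpha'=1$, then the monodromy at $s$ is trivial and $\tau$ is surjective by Lemma \ref{lem: image}. We can then arrange $\tau(s)=v$ by an isotopy. In both cases there is a coordinate $z$ at $s$ such that
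\[
\frac{\tau-v}{\tau-\bar v}=z^\beta,\qquad \beta>0,\qquad \beta\equiv\alpha+\alpha'\pmod 1.
\]
Since $\alpha+\alpha'\le1$, the integer $l=\beta-\alpha-\alpha'$ is nonnegative. On a small disc about $s$, replace $z^\beta$ by
\[
z^l(z-a)^\alpha(z-a')^{\alpha'},
\]
where $a\neq a'$ are close to $0$. Near the boundary of the disc this function is the $\beta$-th power of a coordinate close to $z$, and we use that coordinate to glue the disc back in. The monodromy on the disc is abelian, so it is determined by the rotations at $a$ and $a'$. We obtain a realization of $\rho$.
\end{proof}

\section{Isotopy to Complex Curves}
\label{sec: isotopy}

Let $Z$ be as in Theorem \ref{thm: main}. We choose the center of projection $p$ by the first rule which applies:
\begin{enumerate}[(1)]
\item a point of multiplicity at least four;
\item a point of type $E_7$ or $E_8$;
\item any point of multiplicity three;
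\item a node.
\end{enumerate}
Let $Y$, $E$ and $\wZ$ be as in Proposition \ref{prop: projection}. Put $D=\wZ\cup E$ in cases (2) and (3), and $D=\wZ$ in case (4). In these three cases $(Y,D)$ is a ruled pair of degree four, and the class of $D$ is $-2K$, where $K$ is the canonical class of $Y$.

\subsection{The Elliptic Points}

\begin{prop}
\label{prop: algebraic}
In cases (2), (3) and (4), the ruled pair $(Y,D)$ can be deformed to an algebraic one.
\end{prop}

By Lemma \ref{lem: generic}, we may assume that $(Y,D)$ is generic. This does not change the singularities of $D$ or the way in which its components meet. Define the \emph{weight} $w(s)$ of a special point to be $\delta(s)+6$ if its fiber lies in $D$, and $\delta(s)$ otherwise.

\begin{lem}
\label{lem: weights}
The sum of the weights is $24$. An elliptic point has weight at least $8$, and it has rotation number $\frac23$ if and only if $w(s)\equiv4\pmod6$.
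\end{lem}
\begin{proof}
Suppose that $D$ contains $c$ fibers. Then $B$ has class $-2K-c[F]$, where $K^2=8$ and $K\cdot F=-2$. The adjunction formula, the Riemann--Hurwitz formula and \eqref{eqn: delta} give
\[
\sum_s\delta(s)=B\cdot(B+K)+2B\cdot F=(16-6c)+8.
\]
This proves the first assertion. By Lemma \ref{lem: generic}(ii), the fiber over an elliptic point either lies in $D$ or contains a point with $\mu_x(B)\ge4$ and $(B\cdot F)_x\ge3$. So its weight is at least $6$. The remaining assertions follow from \eqref{eqn: alpha}.
\end{proof}

\begin{lem}
\label{lem: two thirds}
At most one special point has rotation number $\frac23$.
\end{lem}
\begin{proof}
Suppose that there are two. By Lemma \ref{lem: weights}, both have weight $10$. Let $F$ be the fiber over one of them, and let $x\in F$ be the point with $(B\cdot F)_x\ge3$. It is the only point which contributes to \eqref{eqn: delta}.

If $F\not\subset D$, then $\mult_xB=(B\cdot F)_x$. A point of multiplicity four has $\mu_x\ge9$, which would give $\delta\ge12$. So $x$ is a triple point with $\mu_x=8$, and it is not of type $D_8$ by Lemma \ref{lem: generic}(ii). If $F\subset D$, then $\mu_x+(B\cdot F)_x=5$. Hence there are three possibilities:
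\begin{enumerate}[(a)]
\item $F\not\subset D$, and $B$ has a point of type $E_8$ at $x$;
\item $F\subset D$, and $B$ has an ordinary cusp at $x$ with tangent $F$, so that $D$ has a point of type $E_7$;
\item $F\subset D$, and $B$ has a node at $x$ with $(B\cdot F)_x=4$.
\end{enumerate}
In each of them $x$ is a triple point of $D$. This is impossible in case (4), where $Z$ has only double points.

In cases (2) and (3), the section $E$ is a component of $B$, and $\wZ\cdot E=3$. In (a) and (b), the germ of $B$ at $x$ is singular and unibranch, so $x\notin E$. In (c), the point $x$ lies on $E$. Thus the local intersection number of $\wZ$ and $E$ at $E\cap F$ is $0$, $1$ and $2$ respectively.

It follows that the two fibers are not both of kind (c). So $Z$ has a point of type $E_7$ or $E_8$, and by our choice $p$ is such a point. Then $\wZ$ meets $E$ at a single point, with multiplicity three. By the previous paragraph, the fiber through this point is different from the two fibers under consideration. Its weight is at least $6$: either it lies in $D$, or the sheet $E$ meets the rest of $B$ on it with multiplicity three. The total weight is at least $26$, a contradiction.
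\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: algebraic}]
By Lemma \ref{lem: weights}, there are at most three elliptic points. If there is a parabolic point, its weight is positive, and there are at most two elliptic points. By Lemma \ref{lem: two thirds}, one of the two cases of Theorem \ref{thm: realization} applies. We conclude by Proposition \ref{prop: straightening}.
\end{proof}

\subsection{The Exceptional Sphere over a Node}
We now consider case (4). Let $(Y_t,D_t)$ be the deformation given by Proposition \ref{prop: algebraic}. We identify all the manifolds $Y_t$ with $Y$, and we write $e$ for the class of $E$. A component $C$ of $D_t$ has the class of the strict transform of a component of $Z$. If that component has degree $a$ and multiplicity $b$ at $p$, then $0\le b\le a$, and
\begin{equation}
\label{eqn: components}
C\cdot e=b\ge0,\qquad -K\cdot C=3a-b\ge2.
\end{equation}

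\begin{lem}
\label{lem: end}
After extending the deformation, $Y_1$ contains a holomorphic $(-1)$-curve $E_1$ of class $e$ which meets $D_1$ transversely at two smooth points.
\end{lem}
\begin{proof}
The surface $Y_1$ is a Hirzebruch surface $\FF_{2k+1}$, and its negative section $E_1$ has class $e-k[F]$. Since $E_1\cdot e<0$, it is not a component of $D_1$ by \eqref{eqn: components}. So $0\le D_1\cdot E_1=2-4k$, which gives $k=0$. Contracting $E_1$, we obtain a complex sextic $Z_1$ with a double point $p_1$. All other singularities of $Z_1$ are double points as well. If $p_1$ is a node, we are done.

Suppose that $p_1$ is of type $A_n$ with $n\ge2$. The double plane branched along $Z_1$ resolves to a K3 surface, so the total Tjurina number of $Z_1$ is at most $19$. If a reduced plane curve of degree $d\ge5$ has total Tjurina number less than $4d-4$, then the curves of degree $d$ induce a jointly versal deformation of its singularities \cite{ShT99}. Hence there is a family of sextics $Z_\epsilon$ through $Z_1$ which is locally trivial at the other singular points and has the local equation
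\[
y^2=x^2(x-\epsilon)^{n-1}
\]
at $p_1$. Blow up the point $x=y=0$, and put $y=xu$. The strict transforms have the equations $u^2=(x-\epsilon)^{n-1}$, so they form an equisingular family. For $\epsilon\ne0$ they meet the exceptional curve $\{x=0\}$ transversely at two smooth points.
\end{proof}

\begin{lem}
\label{lem: sphere}
There is an equisingular family of tame pairs $(J_t,D_t\cup E_t)$ from $(J,\wZ\cup E)$ to the algebraic pair with curve $D_1\cup E_1$.
\end{lem}
\begin{proof}
Let $J_t$ be given by Lemma \ref{lem: adapted}. Perturb it generically for $0<t<1$, in the complement of $D_t$ and of small balls about $\Sing(D_t)$. Every nonconstant holomorphic sphere which is not contained in $D_t$ meets the open set where we perturb. So the simple spheres of a class $a$ which are not contained in $D_t$ form, for varying $t$, a manifold of real dimension $-2K\cdot a-1$, see \cite[Chapter 3]{MS12}. In particular they satisfy $-K\cdot a\ge1$. By \eqref{eqn: components}, the same inequality holds for spheres contained in $D_t$.

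Since $-K\cdot e=1$, every stable map of genus zero in the class $e$ is a simple sphere, for $0<t<1$. Such a sphere is embedded by adjunction, unique by positivity of intersections, and regular by automatic transversality \cite{HLS97}. The given spheres at $t=0,1$ are regular and unique for the same reasons. By Gromov compactness and the implicit function theorem, we obtain a smooth family of embedded $J_t$-holomorphic spheres $E_t$ from $E$ to $E_1$.

Passing through a singular point of $D_t$ is a condition of real codimension two \cite[\S3.4]{MS12}. So is tangency to the smooth part of $D_t$, also when the perturbation is supported away from $D_t$, see \cite[\S6]{CM07}. Our family has dimension one, and neither condition holds at its ends. So for a generic perturbation, every $E_t$ meets $D_t$ transversely at two smooth points. Finally, Lemma \ref{lem: integrable}(i) makes $J_t$ integrable near these two points, without changing $J_0$ and $J_1$.
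\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In case (1), let $m$ be the multiplicity of $p$. Add to $Z$ a union of $m-4$ general $J$-holomorphic lines which do not pass through $p$. By Lemma \ref{lem: integrable}(i), the result is a symplectic curve of degree $m+2$, and it suffices to prove that this curve is isotopic to a complex curve. We denote it again by $Z$. Then $(Y,\wZ\cup E)$ has degree three, so it is algebraic by Lemma \ref{lem: degree three}. In cases (2) and (3), the pair $(Y,\wZ\cup E)$ deforms to an algebraic one by Proposition \ref{prop: algebraic}.

In these three cases, Lemma \ref{lem: adapted} gives an equisingular family of tame pairs from $(J,\wZ\cup E)$ to a holomorphic curve on a Hirzebruch surface. In case (4), such a family is given by Lemma \ref{lem: sphere}. In all cases $E$ is carried to a $(-1)$-curve, whose contraction is $\PP^2$. The theorem follows from Lemma \ref{lem: contraction} and Lemma \ref{lem: moser}.
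\end{proof}

\section{Homological Types}
\label{sec: types}

\subsection{The Double Plane}
Let $Z$ be a symplectic sextic with simple singularities. Applying Lemma \ref{lem: integrable}(ii) on an embedded resolution, we may assume that $J$ is integrable near all of $Z$. Let $X$ be the minimal resolution of the double cover of $\PP^2$ branched along $Z$. It is an almost complex manifold with $c_1(X)=0$. The minimal resolution of a rational double point is diffeomorphic to its Milnor fiber. So $X$ is diffeomorphic to the double plane branched along a smooth symplectic sextic, which is a K3 surface by \cite{She00}.

Following \cite{YZZ25}, we write $\Lambda=H^2(X,\ZZ)$. Let $H\in\Lambda$ be the pullback of the class of a line, let $\Delta$ be the set of classes of exceptional curves, and let $L$ be the root lattice spanned by $\Delta$. We use two theorems of Degtyarev.

\begin{thm}[{\cite[Theorems 3.4.2 and 1.1.1]{Deg08}}]
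\label{thm: degtyarev}
\begin{enumerate}[(i)]
\item Let $\Lambda$ be the K3 lattice, let $H\in\Lambda$ have square $2$, and let $\Delta$ be a base of a root lattice $L\subset H^\perp$. Then $(\Lambda,H,\Delta)$ is the homological type of a complex sextic if and only if every root of the primitive hull of $L$ lies in $L$, and no root $r\in L$ satisfies $\frac12(r+H)\in\Lambda$.
\item Two complex sextics with simple singularities have the same singular type if and only if they are related by a diffeomorphism of $\PP^2$ which is holomorphic near the singular points.
\end{enumerate}
\end{thm}

\subsection{Roots in the Primitive Hull}
The next proposition uses the classical method of cyclic covers branched at singular points. The classification of surfaces is replaced by the theorem of Bauer \cite{Bau08} and Li \cite{Li06}: a closed symplectic $4$-manifold with torsion first Chern class has $b_2^+\le3$. This bound is applied to symplectic orbifolds with vanishing canonical class in \cite{Che20} and \cite{JP26}, which are close in spirit to this subsection.

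\begin{prop}
\label{prop: roots}
Suppose that $L=\bigoplus A_{n_i}$ with all $n_i\ge2$. Then every root of the primitive hull of $L$ lies in $L$.
\end{prop}
\begin{proof}
Let $v\notin L$ be such a root, and write $v=\sum v_i$ with $v_i\in A_{n_i}^\vee$. Let $L'$ be the sum of the summands with $v_i\ne0$. No nonzero $v_i$ lies in $A_{n_i}$, since otherwise $v=v_i\in L$. So $v_i$ has class $\pm k_i$ in $A_{n_i}^\vee/A_{n_i}\cong\ZZ/(n_i+1)$, with $1\le k_i\le\frac12(n_i+1)$. The minimal value of $-x^2$ on this class is $k_i(n_i+1-k_i)/(n_i+1)$, and any other value exceeds it by at least $2$. Therefore
\[
\sum_i\frac{k_i(n_i+1-k_i)}{n_i+1}=2.
\]
Each term is at least $\frac23$. The solutions are listed in Table \ref{table}, where $N=\sum(n_i+1)$ is taken over the summands of $L'$. In each of them, the classes of all the nonzero $v_i$ have the same prime order $\ell$.

\begin{table}[htbp]
\centering
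\caption{}
\label{table}
\begin{tabular}{ccccccc}
\toprule
$L'$ & $A_7$ & $A_3^{\oplus2}$ & $A_8$ & $A_2\oplus A_5$ & $A_2^{\oplus3}$ & $A_4^{\oplus2}$\\
\midrule
$(k_i)$ & $(4)$ & $(2,2)$ & $(3)$ & $(1,2)$ & $(1,1,1)$ & $(1,2)$\\
$\ell$ & $2$ & $2$ & $3$ & $3$ & $3$ & $5$\\
$N$ & $8$ & $8$ & $9$ & $9$ & $9$ & $10$\\
$\ell(24-N)+N/\ell$ & $36$ & $36$ & $48$ & $48$ & $48$ & $72$\\
\bottomrule
\end{tabular}
\end{table}

Let $X^\circ$ be the complement of the exceptional curves spanning $L'$. Then $H_1(X^\circ,\ZZ)$ is the cokernel of $\Lambda\to(L')^\vee$. Pairing with $v$ modulo $\ZZ$ gives a character of this group of order $\ell$, which is nontrivial on the link of each deleted chain. Take the corresponding cyclic cover of $X^\circ$. Over the $i$-th chain it is completed by one point of type $A_{(n_i+1)/\ell-1}$, where $A_0$ means a smooth point. Let $X'$ be the minimal resolution of the completed cover. It is almost complex with $c_1(X')=0$, and its Euler number is $\chi(X')=\ell(24-N)+N/\ell$.

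We claim that $X'$ is tame. The map $g\colon X'\to\PP^2$ is pseudoholomorphic. It is an unramified covering away from $Z$, and it is holomorphic over a neighborhood of $Z$. Choose a $g$-ample divisor supported on the exceptional curves. Locally over $\PP^2$, its line bundle has metrics whose curvature is positive on $\ker dg$. Gluing them by a partition of unity on $\PP^2$ gives a closed $2$-form $\theta$ which is positive on $\ker dg$. Then $g^*\FS+\epsilon\theta$ is a taming form for small $\epsilon>0$.

By the theorem of Bauer and Li, $b_2^+(X')\le3$. Since $2\chi+3\sigma=c_1^2=0$, where $\sigma$ is the signature, we obtain
\[
\chi(X')=3(\chi+\sigma)=6(1-b_1+b_2^+)\le24.
\]
This contradicts the last row of Table \ref{table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: types}]
Simple singularities have no moduli. So a symplectic isotopy of curves with simple singularities is induced by an ambient isotopy which is holomorphic near the singular points. In particular, it preserves the homological type.

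(i) If $Z$ has a node or a triple point, the assertion follows from Theorem \ref{thm: main}. Otherwise $L$ is as in Proposition \ref{prop: roots}. For every root $r\in L$ there is then a root $r'\in L$ with $r\cdot r'=1$, so $\frac12(r+H)\notin\Lambda$. Thus both conditions of Theorem \ref{thm: degtyarev}(i) hold.

(ii) Complex sextics of the same singular type are symplectically isotopic. This defines a map from singular types to isotopy classes. It is surjective by Theorem \ref{thm: main}. It is injective by the first paragraph and Theorem \ref{thm: degtyarev}(ii).
\end{proof}

\section{Examples and Applications}
\label{sec: examples}

\subsection{Reducible Sextics}
The examples of \cite[\S7]{YZZ25} include the union of a smooth quintic with a transverse line, a simple tangent line or a bitangent line, and the union of a smooth quartic with two bitangents. Their root lattices are
\[
A_1^{\oplus5},\qquad A_3\oplus A_1^{\oplus3},\qquad A_3^{\oplus2}\oplus A_1,\qquad A_3^{\oplus4}\oplus A_1.
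\]
Each of them contains a node. So every symplectic configuration of one of these kinds is isotopic to a complex one. More generally, Theorem \ref{thm: main} applies to every sextic in which two components meet transversely at some point.

\subsection{Curves of Higher Degree}
The weight $24$ was used only to bound the elliptic points. When there are none, the projection method works in every degree.

\begin{thm}
Let $Z$ be an irreducible symplectic curve of degree $d\ge5$ with an ordinary singular point $p$ of multiplicity $d-3$. Suppose that all other singular points are of type $A_n$ or $D_n$. Then $Z$ is symplectically isotopic to a complex curve.
\end{thm}
\begin{proof}
Project from $p$. The ruled pair $(Y,\wZ\cup E)$ has degree four and contains no fiber, and all its singularities are of type $A_n$ or $D_n$. Make it generic. By Lemma \ref{lem: generic}(ii), there are no elliptic points. So Theorem \ref{thm: realization} and Proposition \ref{prop: straightening} deform it to an algebraic pair. We conclude by Lemmas \ref{lem: adapted}, \ref{lem: contraction} and \ref{lem: moser}.
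\end{proof}

\subsection{Zariski Pairs and the Remaining Cases}
A symplectic isotopy preserves the homeomorphism type of $(\PP^2,Z)$. Hence symplectic sextics with a node or a point of multiplicity at least three produce no new embedded topological types. In particular, they give no new Zariski pairs and no new fundamental groups of complements.

The remaining sextics are one step away from algebraic ones.

\begin{cor}
Let $Z$ be a singular symplectic sextic whose singular points are all of type $A_n$ with $n\ge2$. Then $Z$ has arbitrarily small perturbations which lower the total Milnor number by exactly one and are symplectically isotopic to complex curves.
\end{cor}
\begin{proof}
At one singular point, replace the equation $y^2=x^{n+1}$ by $y^2=x^2(x-\epsilon)^{n-1}$, and cut off the change away from the origin. For small $\epsilon$ the curve is still symplectic. The point of type $A_n$ splits into $A_{n-2}\oplus A_1$, so Theorem \ref{thm: main} applies.
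\end{proof}

Complex sextics with six cusps and no other singularities form two families \cite{Deg08}. By Theorem \ref{thm: types}(i), a symplectic sextic with these singularities has the homological type of one of the two. Our method does not give an isotopy in this case. After projection from a point of type $A_n$ with $n\ge2$, the exceptional sphere has to meet $D_t$ at a single point for all $t$. This is a condition of real codimension two, which the spheres of Lemma \ref{lem: sphere} do not satisfy in general.

\begin{ques}
Is every symplectic sextic whose singular points are all of type $A_n$ with $n\ge2$ symplectically isotopic to a complex curve?
\end{ques}

\end{document}
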